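# The ground state density of the white-noise Hill operator beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the density of minus the ground state eigenvalue of Hill's operator with white-noise potential and period one. Cambronero, Ramírez and Rider stated that $f(\mu)\sim\frac4{3\pi}\mu\exp(-\frac83\mu^{3/2}-\frac12\mu^{1/2})$. We show that this is too small by a factor $3e^{\sqrt\mu/2}$. We prove instead that $f(\mu)=\rho(\mu)\,[1+(32+o(1))\mu^{3/2}e^{-\sqrt\mu}]$, where $\rho$ is explicit in Airy functions. This gives the complete asymptotic series and the first term beyond all orders. We also obtain an asymptotic formula uniform over all periods $L\ge1$, and sharp tail and density asymptotics for every higher eigenvalue.

## 1. Introduction

Let $B$ be a standard Brownian motion and let $Q_L=-d^2/dx^2+B'(x)$ act on the circle $\mathbb T_L=\mathbb R/L\mathbb Z$. Denote its eigenvalues by $\Lambda_1<\Lambda_2\le\cdots$, and the Dirichlet eigenvalues on $[0,L]$ by $\Lambda_k^D$. Put
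$$G_L(\mu)=\mathbb P(\Lambda_1\le-\mu),\qquad f_L=-G_L' .$$

### Previous results

Starting from a path integral of Cambronero and McKean [CM], Cambronero, Ramírez and Rider [CRR, Theorem 1.1] stated that
$$f_1(\mu)=\frac4{3\pi}\,\mu\,e^{-\frac83\mu^{3/2}-\frac12\mu^{1/2}}(1+o(1)),\qquad\mu\to\infty.\tag{1}$$
A one-page erratum to [CRR] appeared in 2006. I have not seen its text, but (1) is restated unchanged in the later paper [RR].

On the whole line, the integrated density of states at energy $-\mu$ is the function $N(\mu)$ given by [FL, H, FN]
$$\frac1{N(\mu)}=\sqrt{2\pi}\int_0^\infty v^{-1/2}e^{2\mu v-v^3/6}\,dv=2^{1/3}\pi^2(\mathrm{Ai}^2+\mathrm{Bi}^2)(2^{2/3}\mu).\tag{2}$$
We take (2) as a definition and put $\rho=-N'$. The Airy expansions [DLMF, §9.7] give, for $|\arg z|\le\pi/6$, the termwise differentiable asymptotic series
$$N(z)\sim\frac{\sqrt z}\pi e^{-\frac83z^{3/2}}\Big(1-\frac5{48}z^{-3/2}-\frac{155}{4608}z^{-3}+\cdots\Big).\tag{3}$$

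As $L\to\infty$, McKean [M] proved a Gumbel limit law for the ground state. Higher eigenvalues in that limit are treated in [T, DL]. Hsu and Labbé [HL] proved tail bounds for all $L\ge1$, which determine the exponent for $\Lambda_1^D$ up to a factor $1+o(1)$. The sharpest tail result I know is due to Kim, Kim and Yi [KKY]:
$$\mathbb P(\Lambda_1^D<-\mu)\sim LN(\mu)\qquad\text{if}\quad\mu e^{4(\log\mu)^2}\ll L\ll1/N(\mu).$$
It does not cover fixed $L$ or densities.

### New results

**Theorem 1.** As $\mu\to\infty$, uniformly for $\frac32\mu^{-1/2}\log\mu\le L\le\mu^{1/5}$,
$$f_L(\mu)=L\rho(\mu)\exp\Big\{32\,\mu^{3/2}e^{-L\sqrt\mu}\,(1+O(\delta))\Big\},\qquad\delta=\mu^{-1/8}\sqrt{L\log\mu}.$$

Note that $\delta\to0$ throughout this range. For $L=1$ we obtain
$$f_1(\mu)=\rho(\mu)\Big[1+(32+o(1))\mu^{3/2}e^{-\sqrt\mu}\Big],$$
and hence, by (3), the complete expansion
$$f_1(\mu)\sim\frac4\pi\,\mu\,e^{-\frac83\mu^{3/2}}\Big(1-\frac{11}{48}\mu^{-3/2}-\frac{275}{4608}\mu^{-3}+\cdots\Big).$$
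In particular, **(1) is false as stated**. Section 8 traces the discrepancy to one estimate in [CRR]. Correcting that estimate changes (1) into exactly our leading term.

For the second theorem, define on $L^2(\mathbb R)$
$$H_s=-\tfrac12\partial_p^2+\tfrac12(p^2-\mu)^2-sp,$$
and let $E(\mu)$ be the lowest eigenvalue of $H_1$.

**Theorem 2.** There is $c>0$ such that, as $\mu\to\infty$, uniformly over all $L\ge1$,
$$f_L(\mu)=-LE'(\mu)\,e^{-LE(\mu)}\big(1+O(e^{-cL\sqrt\mu})\big).$$
Moreover $E=N\,(1+O(e^{-\mu^{3/2}}))$ and $-E'=\rho\,(1+O(e^{-c\mu^{3/2}}))$.

This is a local form of McKean's limit law. Changing variables on a half-line $[\mu_0,\infty)$ shows that the law of $LE(-\Lambda_1)$ is within $O(e^{-c'L})$ of the standard exponential law in total variation.

**Theorem 3.** Fix $L>0$ and $k\ge1$, and let $\Lambda$ be $\Lambda_k$ or $\Lambda_k^D$. As $\mu\to\infty$,
$$\mathbb P(\Lambda\le-\mu)\sim\frac{(LN(\mu))^k}{k!},\qquad-\frac d{d\mu}\mathbb P(\Lambda\le-\mu)\sim\frac{4\sqrt\mu\,(LN(\mu))^k}{(k-1)!}.$$
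For $k=1$ the first formula also holds whenever $1\le L\ll1/N(\mu)$.

The last sentence removes the growth condition on $L$ in [KKY].

**Method.** We compute no fluctuation determinant. On the tail event the potential is a single well. We centre this well using rotation invariance, and compare the given circle with a very long circle carrying the same noise near the well. On the long circle a trace formula gives the answer. Analyticity then converts tails into densities.

**Conventions.** A *potential* is a distribution that is locally the derivative of a continuous function. Operators are defined by their quadratic forms. We use the usual Sturm–Liouville facts for such potentials: solutions are $C^1$, ground states are simple and positive, and oscillation theory holds (see [FN, SS, AD]). Throughout, $\mu$ is large. Constants $c,C>0$ are absolute unless indicated.

## 2. From tails to densities

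Let $G(x)=\mathbb P(\Lambda\le-x)$, where $\Lambda$ is $\Lambda_k$ or $\Lambda_k^D$. As in [RR], split off the constant mode $B(L)/L$ of the noise. It is Gaussian with variance $1/L$, it is independent of the other modes, and it only shifts the spectrum. Thus $G(x)=\mathbb E\,\bar\Phi(\sqrt L(x-X))$ for some random variable $X$, where $\bar\Phi$ is the standard normal tail.

Since $|\bar\Phi(a+ib)|\le e^{b^2/2}\bar\Phi(a)$, the function $G$ is entire, and for real $x,y$
$$|G(x+iy)|\le e^{Ly^2/2}G(x),\qquad|G''(x)|\le L.\tag{4}$$

**Lemma 1.** Let $\Psi$ be holomorphic on the disc $|z-\mu|\le\mu^{1/4}$ and positive on its real diameter. Suppose $|\Psi(z)|\ge\Psi(\operatorname{Re}z)/K$ on the disc. If $|G/\Psi-1|\le m\le1$ on the diameter, then
$$|(G/\Psi)'(\mu)|\le C_K\,m\,\big(L\mu^{1/4}+\mu^{-1/4}\log(e/m)\big).$$

*Proof.* Put $D=G/\Psi-1$ and $r=\mu^{1/4}$. By (4), $|D|\le M:=3Ke^{Lr^2/2}$ on the disc. Let $A=\log(M/m)\ge1$. The two-constants theorem in each half-disc gives
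$$\log|D(z)|\le\log m+CA|\operatorname{Im}z|/r,\qquad|z-\mu|\le r/2.$$
So $|D|\le Cm$ on the circle $|z-\mu|=r/(2A)$. Cauchy's estimate gives $|D'(\mu)|\le CmA/r$. ∎

By (3), $|N(z)|/N(\operatorname{Re}z)$ is bounded above and below on this disc.

## 3. Long circles

Let $\mathbb W_{a,b}$ be the Brownian bridge measure from $a$ to $b$ on $[0,L]$, with total mass $(2\pi L)^{-1/2}e^{-(a-b)^2/2L}$. For a path $p$ put $\ell=\int_0^Lp$. Define
$$d\mathcal M=e^{-\frac12\int_0^L(p^2-\mu)^2}\,d\mathbb W_{a,a}\,da,\qquad W(p)=\tfrac13p^3-\mu p.$$
The next formula is due to Cambronero and McKean [CM]. We prove it to fix the normalization for general $L$.

**Lemma 2.** $1-G_L(\mu)=\int(2\sinh\ell)_+\,d\mathcal M$.

*Proof.* Let $\psi_a$ solve $\psi''=(B'+\mu)\psi$ with $\psi(0)=1$, $\psi'(0)=a$. Up to the first zero of $\psi_a$, the process $p_a=\psi_a'/\psi_a$ solves $dp=dB+(\mu-p^2)dx$. Let $D$ be the set of $a$ for which $\psi_a>0$ on $[0,L]$ and $\ell(p_a)=\log\psi_a(L)>0$.

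If $\Lambda_1^D\le-\mu$, then $D$ is empty, and we put $y_0=+\infty$. Otherwise $D=(a_0,\infty)$, where $\psi_{a_0}(L)=1$. By the Wronskian identity, the map $a\mapsto a-p_a(L)$ has derivative $1-e^{-2\ell}>0$ on $D$. Its image is $(y_0,\infty)$, where
$$-y_0=\psi_{a_0}'(L)-\psi_{a_0}'(0).$$
This number is the minimum of the form of $Q_L+\mu$ over periodic $\psi$ with $\psi(0)=1$. Hence $\{y_0<0\}=\{\Lambda_1>-\mu\}$. Also $\{y_0=0\}=\{\Lambda_1=-\mu\}$, which is a null event by Section 2.

By the formulas of Girsanov and Itô, the law of $p_a$ on non-exploding paths has density
$$\exp\Big(W(a)-W(p(L))+\ell-\tfrac12\int(p^2-\mu)^2\Big)$$
with respect to Wiener measure started at $a$. Integrate a test function over $(y_0,\infty)$, substitute $y=a-p_a(L)$, and take expectations. For almost every $y$ this gives
$$\mathbb P(y_0<y)=\int da\;e^{W(a)-W(a-y)}\int(2\sinh\ell)_+\,e^{-\frac12\int(p^2-\mu)^2}\,d\mathbb W_{a,a-y}.$$

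The left side is continuous at $y=0$. So is the right side, by dominated convergence. Indeed, with constants depending on $\mu$ and $L$, the inner integrand is at most $Ce^{-\int p^2}$. By Mehler's formula its integral is at most $Ce^{-ca^2}$, while $|W(a)-W(a-y)|\le C|y|(1+a^2)$ for $|y|\le1$. Now let $y\to0$. ∎

**Lemma 3.** For large $\mu$ and all $L\ge1$,
$$|1-G_L(\mu)-e^{-LE(\mu)}|\le Ce^{-L\sqrt\mu/3}.\tag{5}$$
Moreover $N\le E\le N(1+e^{-\mu^{3/2}})$ and $|E'|+|E''|\le C\mu^{1/4}$.

*Proof.* **The trace estimate.** The measure $\mathcal M$ is invariant under $p\mapsto-p$, and $|\sinh\ell|=\cosh\ell-e^{-|\ell|}$. Lemma 2 and the Feynman–Kac formula therefore give
$$0\le\operatorname{Tr}e^{-LH_1}-(1-G_L)=\int e^{-|\ell|}d\mathcal M\le\operatorname{Tr}e^{-LH_0}.$$

On $\{\pm p\ge-1\}$ we have $|p^2-\mu|\ge(\sqrt\mu-1)|p\mp\sqrt\mu|$. Apply the IMS localization formula with a fixed partition of unity subordinate to these two half-lines, and compare with two harmonic oscillators. By min–max, for $s\in\{0,1\}$ the ordered eigenvalues of $H_s$ dominate the ordered list of the numbers
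$$(\sqrt\mu-1)(n+\tfrac12)\mp s\sqrt\mu-C,\qquad n\ge0.$$
All these numbers exceed $\sqrt\mu/3$, with one exception when $s=1$. Summing geometric series proves (5). We also see that the second eigenvalue of $H_1$ exceeds $\sqrt\mu/3$.

**Comparison of $E$ and $N$.** Note that $H_1=\frac12(-\partial+W')(\partial+W')$. Put
$$m(p)=2\int_{-\infty}^p\int_y^\infty e^{2W(y)-2W(z)}\,dz\,dy.$$
Setting $v=z-y$ and integrating the Gaussian in $y+z$ shows that $m(\infty)=1/N$. The positive function $u=e^{-W}m$ satisfies $H_1u=e^{-W}\ge Nu$. Hence $\langle\phi,H_1\phi\rangle\ge\int\phi^2H_1u/u\ge N\|\phi\|_2^2$ for $\phi\in C_c^\infty$, and so $E\ge N$.

Let $I=\int_0^\infty e^{-2W}$. The trial function $e^{-W(p)}\int_{-\infty}^{p\wedge0}e^{2W}$ has energy $I/2$ and squared norm at least $I^3$. So $E\le1/(2I^2)$. On the other hand, since $W$ is odd,
$$\frac1N=2I^2+4\iint_{0<y<z}e^{2W(y)-2W(z)}\,dy\,dz\le2I^2+C\mu e^{\frac43\mu^{3/2}}.$$
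For $z\le2\sqrt\mu$ we used $W(y)-W(z)\le\frac23\mu^{3/2}$. The region $z>2\sqrt\mu$ contributes $O(1)$ by convexity of $W$ on $[0,\infty)$. With (3), this proves the upper bound on $E$.

**Derivatives.** Let $\phi$ be the normalized ground state of $H_1$ and put $X=\|(p^2-\mu)\phi\|_2$. Since $|p|\le\sqrt\mu+|p^2-\mu|/\sqrt\mu$, we have $\frac12X^2\le E+\sqrt\mu+X/\sqrt\mu$. Thus $X^2\le C\sqrt\mu$. The first- and second-order perturbation formulas give $|E'|\le X$ and $|E''|\le1+2X^2/(\sqrt\mu/3-E)$. ∎

## 4. The potential is a single well

Put
$$\varepsilon=\mu^{-3/4},\qquad T=L\sqrt\mu,\qquad\sigma=\mu^{3/2}e^{-T}.$$
By Brownian scaling, the spectrum of $Q_L/\mu$ has the law of the spectrum of $-d^2/dx^2+V$ on $\mathbb T_T$, where $V=\varepsilon B'$.

For a potential $U$, write $U(I)$ for its integral over an interval or arc $I$. Put $\|U\|_*=\sup_{|I|\le1}|U(I)|$, so that $\|U\|_*\le\|U\|_2$. On an interval or circle of length at least one, integration by parts on pieces of length between $\frac12$ and $1$ gives
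$$|\langle U,\phi\psi\rangle|\le C\|U\|_*\big(\|\phi\|_{H^1}\|\psi\|_2+\|\phi\|_2\|\psi\|_{H^1}\big).\tag{6}$$
In particular, when $\|U\|_*$ is bounded, normalized functions of bounded energy are bounded in $H^1$.

Borell's inequality [B] says that if $V$ lies in a set $\mathcal A$ with probability at least $\frac12$, then $V\notin\mathcal A+\{g:\|g\|_2\le r\}$ with probability at most $e^{-r^2/2\varepsilon^2}$. On $\mathbb T_S$ with $S\ge2$, a union bound lets us take $\mathcal A=\{\|R\|_*\le C\varepsilon\sqrt{\log S}\}$. So, outside an event of probability at most $e^{-r^2/2\varepsilon^2}$,
$$V=g+R,\qquad\|g\|_2\le r,\qquad\|R\|_*\le C\varepsilon\sqrt{\log S}.\tag{7}$$

The next lemma is a case of the stability theorem of Carlen, Frank and Lieb [CFL]. We give a direct proof using the classical Riccati factorization. Write $\lambda_{\mathbb R}(g)$ for the bottom of the spectrum of $-d^2/dx^2+g$ on the line.

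**Lemma 4.** Let $\gamma>0$ be small and let $g\in L^2(\mathbb R)$ have compact support. Suppose $\|g\|_2^2\le\frac{16}3+\gamma$ and $\lambda_{\mathbb R}(g)\le-1+\gamma$. Then $\lambda_{\mathbb R}(g)=-1+O(\gamma)$, $\|g\|_2^2=\frac{16}3+O(\gamma)$, and for some $x_0$
$$\|g+2\operatorname{sech}^2(\cdot-x_0)\|_2\le C\sqrt\gamma.$$

*Proof.* Write $\lambda_{\mathbb R}(g)=-\kappa^2$, and let $p$ be the logarithmic derivative of the ground state. Then $g=p'+p^2-\kappa^2$, and $p=\mp\kappa$ near $\pm\infty$. With $h=p'-p^2+\kappa^2$,
$$\|g\|_2^2-\|h\|_2^2=4\int p'(p^2-\kappa^2)=\tfrac{16}3\kappa^3.$$
This proves the first two claims, and also $\|h\|_2^2\le C\gamma$.

Translate so that $p(0)=0$, and put $w=p+\kappa\tanh\kappa x$. Then
$$w(x)=\int_0^x\frac{\cosh^2\kappa y}{\cosh^2\kappa x}\,(h+w^2)(y)\,dy,$$
and the kernel is at most $4e^{-2\kappa|x-y|}$. A continuity argument starting from $w(0)=0$ gives $\|w\|_\infty\le C\sqrt\gamma$. Since $w\in L^2$, Young's inequality then gives $\|w\|_2\le C\sqrt\gamma$. Finally,
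$$g=h+2(p^2-\kappa^2)=-2\kappa^2\operatorname{sech}^2\kappa x+h-4\kappa w\tanh\kappa x+2w^2.\qquad∎$$

From here through Proposition 7, we introduce a parameter $\eta$ and assume
$$L\le50\mu,\qquad\sigma\le2,\qquad\varepsilon\log\mu\le\eta\le\eta_0.\tag{8}$$
Here $\eta_0$ is a small absolute constant, and the constants $C$ do not depend on it. Note that $T\to\infty$ and $e^{-T/2}\le\eta$.

We consider two circles $\mathbb T_S$, with $S=T$ and $S=T':=\mu^{5/2}$. Both contain $J=[-T/2,T/2]$, whose endpoints are identified when $S=T$. Let $\lambda_S$ be the ground state eigenvalue of $-d^2/dx^2+V$ on $\mathbb T_S$.

For $\chi\in H^1(J)$, write $\chi_\pm=\chi(\pm T/2)$ and $\chi_\partial=(\chi_+,\chi_-)$. Let $\beta$ be the lowest eigenvalue of the Robin form
$$\mathcal E(\chi)=\int_J\chi'^2+\langle V,\chi^2\rangle_J+|\chi_\partial|^2.$$
It depends only on $V|_J$.

Let $\mathcal G_S$ be the event that $V=g+R$ on $\mathbb T_S$, with $\|g\|_2^2\le\frac{16}3+2\eta$ and $\|R\|_*\le\eta$. By (7),
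$$\mathbb P(\mathcal G_S^c)\le b:=e^{-(\frac83+\eta)\mu^{3/2}}.\tag{9}$$

**Lemma 5.** On $\mathcal G_S$ we have $\lambda_S\ge-1-C\eta$. If also $\min(\lambda_S,\beta)\le-1+\eta$, then for some $x_0\in\mathbb T_S$
$$V=-2\operatorname{sech}^2(\operatorname{dist}(\cdot,x_0))+u+R,\qquad\|u\|_2\le C\sqrt\eta.\tag{10}$$

*Proof.* By (6), replacing $V$ by $g$ changes a negative ground state eigenvalue, periodic or Robin, by $O(\eta)$.

Suppose first that $\lambda_S\le-1+\eta$. Let $\psi$ be the normalized periodic ground state for $g$. Its eigenvalue is $-\kappa^2=\lambda_S+O(\eta)$, and $1-C\eta\le\kappa\le C$. With $p=\psi'/\psi$, periodicity gives
$$\|g\|_2^2=\int p'^2+(p^2-\kappa^2)^2.$$
Each passage of $p$ between $-\kappa/2$ and $\kappa/2$ contributes at least $2\int_{-\kappa/2}^{\kappa/2}(\kappa^2-s^2)\,ds=\frac{11}6\kappa^3$. So there are at most two passages. Hence there is an arc of length $S/2$ on which either $p\ge-\kappa/2$ throughout or $p\le\kappa/2$ throughout.

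On this arc $|p\mp\kappa|\le\frac2\kappa|p^2-\kappa^2|$ for one fixed sign. By Cauchy–Schwarz, the integral of $p$ over the arc has modulus at least $\kappa S/2-C\sqrt S$. Since $\max\psi\le C$, we get
$$\min\psi^2\le e^{-S/2}\le\eta.$$

Cut the circle at a minimum of $\psi$ to obtain an interval $I$. Extend $\psi$ to $\mathbb R$ with exponential tails of rate $\kappa$. This trial function gives $\lambda_{\mathbb R}(g1_I)\le-\kappa^2+C\eta$. By Lemma 4, $\kappa^2\le1+C\eta$, which proves the first claim.

If instead $\beta\le-1+\eta$, take $I=J$. Extend the Robin ground state for $g$ with exponential tails of rate $1$. Again $\lambda_{\mathbb R}(g1_I)\le-1+C\eta$.

In both cases Lemma 4 applies to $g1_I$ with $\gamma=C\eta$. It shows that $g$ has $L^2$ norm $O(\sqrt\eta)$ off $I$. It also shows that $\operatorname{sech}^2(\cdot-x_0)$ has norm $O(\sqrt\eta)$ on $\mathbb R\setminus I$. So $x_0\in I$, and $d=\operatorname{dist}(x_0,\partial I)$ satisfies $e^{-2d}\le C\sqrt\eta$. The profiles on the line and on the circle agree within distance $d$ of $x_0$, and both have norm $O(e^{-2d})$ beyond that. This proves (10). ∎

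## 5. The tunnelling shift

Put $d_T=8e^{-T}$ and $d_{T'}=0$.

**Proposition 6.** Suppose that $\mathcal G_S$ occurs, that $\min(\lambda_S,\beta)\le-1+\eta$, and that (10) holds with $|x_0|\le1$. Then
$$|\beta-\lambda_S-d_S|\le\omega:=C_1e^{-T}\sqrt{\eta T}\,e^{C_1\eta T},$$
where $C_1\ge1$ is an absolute constant.

*Proof.* Write $\lambda=\lambda_S$. Lemma 5 and the trial function $\operatorname{sech}(\operatorname{dist}(\cdot,x_0))$ give $\lambda=-1+O(\sqrt\eta)$.

On $J$ put $t=\tanh(x-x_0)$ and $\varphi_0=2^{-1/2}\operatorname{sech}(x-x_0)$. Changing $u$ by $O(e^{-T})$ in $L^2$, we may write $V=-2\operatorname{sech}^2(x-x_0)+U$ on $J$, with $U=u+R$.

**Step 1: the Robin ground state.** Integration by parts and (6) give
$$\mathcal E(\chi)=\|\chi'+t\chi\|_2^2-\|\chi\|_2^2+O(\sqrt\eta)\|\chi\|_{H^1}^2.$$
The operator $A=\partial+t$ on $H^1(J)$ has kernel spanned by $\varphi_0$. Also $AA^*=-\partial^2+1$ with Dirichlet conditions. So $A^*A-1$ has the simple eigenvalue $-1$, and its other eigenvalues are positive.

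By min–max, $\beta=-1+O(\sqrt\eta)$, and the second eigenvalue of $\mathcal E$ is at least $-C\sqrt\eta$. Let $\varphi>0$ be the normalized ground state of $\mathcal E$. Together with (6), this gap gives
$$(\mathcal E-\lambda)(\chi)\ge c\|\chi\|_{H^1}^2\qquad\text{for }\chi\perp\varphi.\tag{11}$$
Testing the equation for $\varphi$ against its component orthogonal to $\varphi_0$ gives
$$\|\varphi-\varphi_0\|_{H^1}\le C\sqrt\eta,\qquad\text{and hence}\quad|\varphi_\partial|\le C\sqrt\eta.\tag{12}$$

**Step 2: a boundary equation.** Let $\psi>0$ be the ground state on $\mathbb T_S$. The functional $\chi\mapsto(\mathcal E-\lambda)(\psi,\chi)$ vanishes on $H^1_0(J)$. So there is $r=(r_+,r_-)$ such that
$$(\mathcal E-\lambda)(\psi,\chi)=r\cdot\chi_\partial\qquad\text{for all }\chi\in H^1(J).\tag{13}$$
Write $\psi|_J=\alpha\varphi+\psi^\perp$ with $\psi^\perp\perp\varphi$. Then $\alpha>0$. Taking $\chi=\varphi$ and $\chi=\psi^\perp$, and using (11), gives
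$$\alpha(\beta-\lambda)=r\cdot\varphi_\partial,\qquad\|\psi^\perp\|_{H^1}\le C|r|.\tag{14}$$

The functions $h^\pm(x)=\frac12e^{\pm x-T/2}$ satisfy the exact identity
$$\int_J\big((h^\pm)'\chi'+h^\pm\chi\big)+h^\pm_\partial\cdot\chi_\partial=\chi_\pm.$$
Since $\|h^\pm\operatorname{sech}^2(\cdot-x_0)\|_2\le Ce^{-T/2}$, it follows that
$$(\mathcal E-\lambda)(h^\pm,\chi)=\chi_\pm+O(\sqrt\eta)\|\chi\|_{H^1}.$$
Now take $\chi=h^\pm$ in (13). The contribution of $\alpha\varphi$ is $\alpha(\beta-\lambda)\langle\varphi,h^\pm\rangle$, which is $O(\sqrt\eta|r|)$ by (12) and (14). Thus $\psi^\perp_\pm=\frac12r_\pm+O(\sqrt\eta|r|)$, that is,
$$\psi_\partial=\alpha\varphi_\partial+\tfrac12r+O(\sqrt\eta|r|).\tag{15}$$

*Case $S=T$.* Here $\psi_+=\psi_-$. Taking $\chi=1$ in (13) gives $r_++r_-=2\psi_\pm$. So (15) reads $r_\mp=2\alpha\varphi_\pm+O(\sqrt\eta|r|)$. Hence $|r|\le C\alpha|\varphi_\partial|$, and (14) gives
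$$\beta-\lambda=4\varphi_+\varphi_-+O(\sqrt\eta\,|\varphi_\partial|^2).\tag{16}$$

*Case $S=T'$.* On the complementary arc $J'$, which has length at least $T$, the function $\psi$ satisfies the analogue of (13) with data $r'=2\psi_\partial-r$. On that arc $\|V\|_*\le C\sqrt\eta$, so its Robin form minus $\lambda$ is coercive on all of $H^1(J')$. Hence $\|\psi\|_{H^1(J')}\le C|r'|$.

Testing with the two exponentials on $J'$ gives $\psi_\partial=\frac12r'+O(\sqrt\eta|r'|)$. This says $|r|\le C\sqrt\eta|r'|$, so $|r|\le C\sqrt\eta|\psi_\partial|$. By (15), $|r|\le C\sqrt\eta\,\alpha|\varphi_\partial|$. Then (14) gives
$$\beta-\lambda=O(\sqrt\eta\,|\varphi_\partial|^2).\tag{17}$$

**Step 3: the boundary values of $\varphi$.** By (12), (16) and (17), $|\beta-\lambda|\le C\eta$. The hypothesis and Lemma 5 now give the sharper estimate $\beta=-1+O(\eta)$.

Let $w=\varphi'/\varphi+t=(\log(\varphi/\varphi_0))'$. The Robin condition $\varphi'=\varphi$ at $-T/2$ gives $w(-T/2)=O(e^{-T})$. The Riccati equation reads
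$$w'=2tw+U-(\beta+1)-w^2.\tag{18}$$
For $y\le x\le x_0$, the propagator of $w'=2tw$ is $K(x,y)=\varphi_0(y)^2/\varphi_0(x)^2$. It satisfies $K\le4e^{-2(x-y)}$ and $|\partial_yK|\le2K$. Use Duhamel's formula, integrating the $U$ term by parts. For $-T/2\le x\le x_0$ we obtain
$$|w(x)|\le C\sqrt\eta+2\sup_{[-T/2,x]}w^2.$$
By continuity, $|w|\le C\sqrt\eta$ on $[-T/2,x_0]$.

Integrate (18) over this interval. Since $|U([-T/2,x_0])|\le C(\sqrt{\eta T}+\eta T)$, we get $\int tw=O(\sqrt{\eta T}+\eta T)$. Since $\int_{-\infty}^{x_0}(1+t)\le C$, the same bound holds for $\int w$. Also $\varphi(x_0)/\varphi_0(x_0)=1+O(\sqrt\eta)$ by (12). Arguing in the same way on $[x_0,T/2]$, we find
$$\varphi_\pm=\sqrt2\,e^{-T/2\pm x_0}\exp\big(O(\sqrt{\eta T}+\eta T)\big).$$
Substitution in (16) and (17) proves the proposition. ∎

## 6. Proofs of Theorems 1 and 2

**Proposition 7.** Assume (8) and $\mu^{3/2}\omega\le1$. Then
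$$\log\frac{G_L(\mu)}{LN(\mu)}=32\sigma+O\big(\mu^{3/2}\omega+e^{-\eta\mu^{3/2}}\big).$$

*Proof.* We locate the well by a local rule. Put
$$Z=\{x:V([x-1,x+1])<-2\},\qquad\theta_x=\frac{1_Z(x)}{\max(1,|Z\cap[x-2,x+2]|)}\in[0,1].$$
The integral of $2\operatorname{sech}^2$ over $[y-1,y+1]$ exceeds $2.7$ for $|y|\le\frac12$, and is below $1.93$ for $|y|\ge1$. So (10) implies
$$[x_0-\tfrac12,x_0+\tfrac12]\subset Z\subset[x_0-1,x_0+1].$$
In that case $\int_{\mathbb T_S}\theta_x\,dx=1$, and $\theta_0>0$ forces $|x_0|\le1$.

Let $P_S(z)=\mathbb P(\lambda_S\le-z)$. For $z\ge1-\eta$, rotation invariance, (9) and Lemma 5 give
$$\big|P_S(z)/S-\mathbb E[\theta_0;\lambda_S\le-z]\big|\le b.$$
The function $\nu(z)=\mathbb E[\theta_0;\beta\le-z]$ involves only $V|_J$, so *it is the same for both circles*. Note that $d_T+2\omega\le18\mu^{-3/2}\le\eta/2$. For $z\ge1-\eta/2$, Proposition 6 therefore gives
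$$\nu(z-d_S+\omega)-2b\le P_S(z)/S\le\nu(z-d_S-\omega)+2b.$$
Eliminating $\nu$ between $S=T$ and $S=T'$ yields
$$\frac{P_{T'}(1-d_T+2\omega)}{T'}-4b\le\frac{P_T(1)}T\le\frac{P_{T'}(1-d_T-2\omega)}{T'}+4b.\tag{19}$$

By scaling, $P_T(1)=G_L(\mu)$ and $P_{T'}(z)=G_{\mu^2}(\mu z)$. For $|x|\le18\mu^{-3/2}$, Lemma 3 and (3) give
$$\frac{P_{T'}(1-x)}{T'}=\frac{N(\mu)}{\sqrt\mu}\exp\Big(4\mu^{3/2}x+O\big(|x|+e^{-\mu^{3/2}/2}\big)\Big).$$
Insert $x=8e^{-T}\pm2\omega$ in (19). It remains to note that $b\le C\mu^{-1/2}N(\mu)e^{-\eta\mu^{3/2}}$ and $e^{-T}\le\mu^{3/2}\omega$. ∎

**Proof of Theorem 1.** Suppose $\sigma\le2$ and $L\le2\mu^{1/5}$, and take $\eta=\varepsilon\log\mu$. Then $\eta T=\delta^2\to0$, so $\mu^{3/2}\omega=O(\sigma\delta)$. Since $T\le2\mu^{7/10}$, we also have $e^{-\eta\mu^{3/2}}\le e^{-T}\le\sigma\delta$. Proposition 7 gives
$$G_L(\mu)=\Psi(\mu)(1+O(\sigma\delta)),\qquad\Psi(z):=LN(z)\exp\big(32z^{3/2}e^{-L\sqrt z}\big).\tag{20}$$

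Now let $(L,\mu)$ be in the range of the theorem, so that $\sigma\le1$. On the disc $|z-\mu|\le\mu^{1/4}$ we have $z^{3/2}e^{-L\sqrt z}=\sigma(1+o(1))$. Hence (20) holds along the whole real diameter, and Lemma 1 applies with $m=C\sigma\delta$. Since $\log(e/m)\le T+C$, it gives
$$|(G_L/\Psi)'(\mu)|\le C\sigma\delta\,(L\mu^{1/4}+1)\le C\sigma\delta\sqrt\mu.$$

Direct differentiation gives
$$-\Psi'=L\rho\,e^{32\sigma}\big(1+O(\sigma T\mu^{-3/2})\big),\qquad-\Psi'/\Psi\sim4\sqrt\mu.$$
Since $T\mu^{-3/2}\le\delta$, we conclude that
$$f_L=-\Psi'\,\frac{G_L}\Psi-\Psi\Big(\frac{G_L}\Psi\Big)'=L\rho\,e^{32\sigma}(1+O(\sigma\delta)).\qquad∎$$

**Proof of Theorem 2.** For $1\le L\le50\mu$, take $\eta=\eta_0$, chosen so that $C_1\eta_0\le\frac14$. Then $\mu^{3/2}\omega\le e^{-T/2}$ and $\mu^{3/2}\ge T/50$. Proposition 7 gives $G_L=LN(1+O(e^{-cT}))$. Lemma 1 with $\Psi=LN$ then gives, with a smaller $c$,
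$$f_L=L\rho\,(1+O(e^{-cT})),\qquad1\le L\le40\mu.\tag{21}$$

Next let $L\ge40\mu$ and put $F=1-G_L-e^{-LE}$. On $[\mu,\mu+1]$, Lemma 3 and (4) give $|F|\le Ce^{-T/3}$ and $|F''|\le CL^2\mu=CT^2$. Taylor's formula with step $e^{-T/6}$ yields
$$|f_L+LE'e^{-LE}|=|F'(\mu)|\le CT^2e^{-T/6}.\tag{22}$$

Comparing (21) and (22) at $L=40\mu$ gives $-E'=\rho\,(1+O(e^{-c\mu^{3/2}}))$. The estimate for $E$ is in Lemma 3. These two estimates and (21) prove the theorem for $L\le40\mu$.

For $L\ge40\mu$ we have $-LE'e^{-LE}\ge e^{-3\mu^{3/2}-L}\ge e^{-T/12}$. So (22) gives relative error $O(T^2e^{-T/12})$. ∎

## 7. Proof of Theorem 3

Fix $L$ and $k$. Constants may now depend on both.

**Step 1: cutting the circle.** Use (7) on $\mathbb T_T$ with $r^2=6k$. Call $x$ *quiet* if $\|V\|_*\le c_0$ on the arc $[x-\sqrt T,x+\sqrt T]$, where $c_0$ is a small absolute constant. On the event (7), $x$ is quiet whenever $g$ has $L^2$ norm at most $c_0/2$ on this arc. By Markov's inequality, the points that are not quiet have measure $O(\sqrt T)$.

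Suppose that (7) holds, that $x$ is quiet, and that the $k$-th eigenvalue of $-d^2/dx^2+V$ is at most $-1$. Put
$$\zeta(y)=\big(e^{(\sqrt T-\operatorname{dist}(y,x))/4}-1\big)_+,\qquad\text{so that}\quad\zeta'^2\le(\zeta^2+1)/8.$$
For a normalized eigenfunction $\psi$ with eigenvalue $\lambda\le-1$, (6) gives
$$\tfrac12\|\zeta\psi\|_{H^1}^2\le\|(\zeta\psi)'\|_2^2+\langle V-\lambda,\zeta^2\psi^2\rangle=\|\zeta'\psi\|_2^2\le\tfrac18\big(\|\zeta\psi\|_2^2+1\big).$$
Thus $|\psi(x)|\le Ce^{-\sqrt T/4}$.

The same bound holds for all normalized $\psi$ in the span of the first $k$ eigenfunctions, and these are bounded in $H^1$. Replace each such $\psi$ by $\psi-\psi(x)(1-\operatorname{dist}(\cdot,x))_+$. By min–max, the $k$-th eigenvalue with a Dirichlet condition at $x$ is at most $-1+Ce^{-\sqrt T/4}\le-1+\mu^{-2}$.

Averaging over $x$ and using rotation invariance gives
$$(1-o(1))\Big(\mathbb P(\Lambda_k\le-\mu)-e^{-3k\mu^{3/2}}\Big)\le\mathbb P(\Lambda_k^D\le-\mu+1/\mu).$$
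Also $\Lambda_k\le\Lambda_k^D$, $N(\mu-1/\mu)\sim N(\mu)$, and $e^{-3k\mu^{3/2}}=o(N^k)$. So the periodic and Dirichlet tail formulas are equivalent.

**Step 2: renewal.** Let $\tau_1,\tau_2,\dots$ be the spacings between successive zeros of the solution of $\psi''=(B'+\mu)\psi$ with $\psi(0)=0$, $\psi'(0)=1$. By the strong Markov property they are i.i.d. By oscillation theory (see [M, T, AD]),
$$\mathbb P(\Lambda_k^D\le-\mu)=\mathbb P(\tau_1+\dots+\tau_k\le L).$$
By (20) and Step 1 with $k=1$, we have $\mathbb P(\tau_1\le t)/N(\mu)\to t$ for every fixed $t>0$. So $N^{-k}$ times the law of $(\tau_1,\dots,\tau_k)$ converges weakly on $[0,L]^k$ to Lebesgue measure. The simplex has volume $L^k/k!$ and null boundary. This proves the tail formula.

**Step 3: densities.** Apply Lemma 1 with $\Psi=(LN)^k/k!$ and some $m=o(1)$, which we may take to be at least $1/\mu$. It gives $(G/\Psi)'=o(\sqrt\mu)$. Hence $-G'\sim-\Psi'\sim4k\sqrt\mu\,\Psi$.

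**Step 4: varying $L$.** Let $1\le L\ll1/N$. Integrating Theorem 2 gives $\mathbb P(\Lambda_1^D\le-\mu)\le G_L(\mu)\sim LN$. For fixed $t\in(0,1)$, the interval $[0,L]$ contains $\lfloor L/t\rfloor$ disjoint intervals of length $t$. Independence and domain monotonicity give
$$\mathbb P(\Lambda_1^D\le-\mu)\ge1-\big(1-(1+o(1))tN\big)^{\lfloor L/t\rfloor}\ge(1-t-o(1))LN.$$
Let $t\to0$. ∎

## 8. The source of the discrepancy with (1)

This section is not used in the proofs above. We follow the numbering of the arXiv version of [CRR].

Their formula contains the factor $(\Delta(2)^2-4)^{-1/2}$. Here $\Delta$ is the discriminant of the Lamé operator $-d^2/dx^2+6k^2\operatorname{sn}^2(x,k)$ over the period $\sqrt\mu/2$, and $\epsilon=1-k^2\sim16e^{-\sqrt\mu/2}$. Their Proposition 7.1 asserts that this factor is asymptotic to $e^{-\sqrt\mu}$.

As recorded there, the first band has endpoints
$$\lambda_0=2-\epsilon-\tfrac34\epsilon^2+O(\epsilon^3),\qquad\lambda_1=2-\epsilon,$$
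with $\Delta(\lambda_0)=2$ and $\Delta(\lambda_1)=-2$. The other zeros of $\Delta-2$ exceed $4$. By comparison with the free operator, the sum of their reciprocals is $O(\sqrt\mu)$. Hadamard's factorization therefore gives
$$\frac{\Delta(2)-2}{-4}=\frac{2-\lambda_0}{\lambda_1-\lambda_0}\,\big(1+O(\epsilon\sqrt\mu)\big)\sim\frac4{3\epsilon}.$$
So in fact $(\Delta(2)^2-4)^{-1/2}\sim3e^{-\sqrt\mu/2}$. This correction multiplies (1) by $3e^{\sqrt\mu/2}$ and gives $\frac4\pi\mu e^{-\frac83\mu^{3/2}}$, in agreement with Theorem 1.
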